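\documentclass[a4paper,UKenglish]{lipics-v2018}

\usepackage{microtype}
\usepackage{tikz}

\title{On the Price of Independence for Reducing the Chromatic Number and the Chromatic Index}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{The Price of Independence for Chromatic Number and Chromatic Index}
\authorrunning{Claude}
\Copyright{Claude}
\subjclass{}
\keywords{price of independence, chromatic stability, maximum degree, edge colouring}
\nolinenumbers
\hideLIPIcs

\theoremstyle{plain}
\newtheorem{openproblem}{Open Problem}

\DeclareMathOperator{\vs}{vs}
\DeclareMathOperator{\ivs}{ivs}
\DeclareMathOperator{\es}{es}
\DeclareMathOperator{\ies}{ies}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\itr}{itr}
\newcommand{\GG}{\mathcal{G}}

\begin{document}

\maketitle

\begin{abstract}
Let $\vs(G)$ be the least number of vertices whose deletion lowers the chromatic number of a graph~$G$, and let $\ivs(G)$ be the least size of an independent set with this property. Akbari et al.\ (EuJC 2022) asked how large the chromatic number must be, in terms of the maximum degree~$\Delta$, to force $\ivs(G)=\vs(G)$. For large~$\Delta$, Cambie, Haslegrave and Kang (EuJC 2024) narrowed the answer down to two consecutive values. We prove that it is exactly $\Delta+3-\lfloor\sqrt{\Delta+2}\rfloor$ for every large~$\Delta$. We also show that, for fixed~$\Delta$, the price of independence is unbounded once the chromatic number drops to $\Delta-\sqrt{2\Delta}$: there are then graphs with $\vs(G)=2$ and $\ivs(G)$ arbitrarily large. For edge colourings, Akbari et al.\ (EuJC 2023) conjectured that every graph has a matching among the smallest sets of edges whose deletion lowers its chromatic index. We disprove this conjecture for every maximum degree $\Delta\geq 3$.
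\end{abstract}

\section{Introduction}\label{sec:intro}

For an integer $c\geq 1$, a \emph{$c$-transversal} of a graph~$G$ is a set $S\subseteq V(G)$ that meets every subgraph of~$G$ that is not $c$-colourable, or, equivalently, a set~$S$ such that $G-S$ is $c$-colourable. Thus $1$-transversals are vertex covers and $2$-transversals are odd cycle transversals. An independent set is a $c$-transversal exactly when it is a colour class of some $(c+1)$-colouring of~$G$. In particular, if~$G$ has chromatic number $c+1$, then deleting a colour class is one way of lowering the chromatic number. This leads to the question that we study:

\begin{quote}
\emph{When is deleting a colour class the cheapest way to save a colour?}
\end{quote}

Dabrowski, Johnson, Paesani, Paulusma and Zamaraev~\cite{DJPPZ} studied the cases $c=1$ and $c=2$ for graphs with a forbidden induced subgraph, under the name \emph{price of independence}, which they credit to Camby. They asked when a smallest independent transversal is as small as a smallest transversal, and when its size is at least bounded by a function of the latter. Their work is our starting point. To show that the price is high, they control \emph{all} optimal colourings of a graph at once. Their main example is a long strip in which the colours of two adjacent vertices determine the whole $3$-colouring, although deleting these two vertices leaves a bipartite graph. To show that the price is low, they trade the vertices of a transversal for nearby vertices, which are chosen with the help of one fixed optimal colouring.

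We apply the first of these ideas in our new constructions for two problems that are not considered in~\cite{DJPPZ} and that come from the literature on \emph{chromatic stability}. In both of them, the number of colours is arbitrary and it is the maximum degree that is restricted.

\subparagraph*{The Price of Independence for the Chromatic Number}
For a $(c+1)$-colourable graph~$G$, let $\tr_c(G)$ and $\itr_c(G)$ be the minimum size of a $c$-transversal and of an independent $c$-transversal, respectively. If $\chi(G)=c+1$, then we write $\vs(G)=\tr_c(G)$ and $\ivs(G)=\itr_c(G)$. These are the \emph{chromatic vertex stability number} and the \emph{independent chromatic vertex stability number} of Akbari, Beikmohammadi, Klav\v{z}ar and Movarraei~\cite{ABKM}. For $2\leq q\leq\Delta+1$, let $\GG(\Delta,q)$ be the class of graphs with maximum degree at most~$\Delta$ and chromatic number~$q$. Adapting the terminology of~\cite{DJPPZ}, we call this class \emph{$\ivs$-identical} if $\ivs(G)=\vs(G)$ for all of its members. We call it \emph{$\ivs$-bounded} if, on this class, $\ivs(G)$ is at most some function of $\vs(G)$, and \emph{$\ivs$-unbounded} otherwise.

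Let $f(\Delta)$ be the least integer such that $\ivs(G)=\vs(G)$ for every graph~$G$ of maximum degree~$\Delta$ with $\chi(G)\geq f(\Delta)$. Akbari et al.~\cite{ABKM} proved that $f(\Delta)\leq\Delta$ and asked whether the true threshold is about $\Delta/2$. Cambie, Haslegrave and Kang~\cite{CHK} showed that it is much higher. Let $k_\Delta$ be the largest integer~$k$ with $(k+1)(k+2)\leq\Delta$. They proved that
$$\Delta+1-k_\Delta\;\leq\; f(\Delta)\;\leq\;\Delta+2-k_\Delta$$
for all large~$\Delta$. Their construction attains the upper value when $\Delta\leq k_\Delta^2+4k_\Delta+1$. This leaves $f(\Delta)$ undetermined when $k_\Delta^2+4k_\Delta+2\leq\Delta\leq k_\Delta^2+5k_\Delta+5$, that is, for about half of all~$\Delta$. Our first result, proven in Section~\ref{sec:vertex}, shows that the lower value is correct in all of these cases.

\begin{theorem}\label{thm:identical}
There is a constant $\Delta_0$ such that, for $\Delta\geq\Delta_0$ and $2\leq q\leq\Delta+1$, the class $\GG(\Delta,q)$ is $\ivs$-identical if and only if $q\geq\Delta+3-\lfloor\sqrt{\Delta+2}\rfloor$. Moreover, for $\Delta\geq\Delta_0$,
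$$f(\Delta)=\Delta+3-\lfloor\sqrt{\Delta+2}\rfloor.$$
\end{theorem}

As in~\cite{CHK}, the proof relies on theorems of Molloy and Reed~\cite{MR} and of Haxell~\cite{Haxell}, and the constant~$\Delta_0$ comes from the former. The graphs that give the lower bound are those of~\cite{CHK}; what is new is the matching upper bound. To obtain it we use a finer form of the theorem of Molloy and Reed. When $\Delta+2$ is a square, we must also handle obstructions to colouring that do not fit inside a neighbourhood.

We next ask how high the price can be below the threshold. It is noted in~\cite{CHK} that $\ivs(G)-\vs(G)$ can be arbitrarily large when $\chi(G)=(1-o(1))\Delta$, but in these examples~$\Delta$ grows with the difference. Knor, Petru\v{s}evski and \v{S}krekovski~\cite{KPS} found graphs in $\GG(4,3)$ with $\vs(G)=2$ and $\ivs(G)=3$, and the strips of~\cite{DJPPZ} show that $\GG(5,3)$ is $\ivs$-unbounded. In Section~\ref{sec:vertex} we build strips for any number of colours, with maximum degree only slightly above the chromatic number.

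\begin{theorem}\label{thm:unbounded}
Let $\Delta>q\geq3$ and let $j=\Delta-q$. If $q\leq j\lceil j/2\rceil+2$, then $\GG(\Delta,q)$ is $\ivs$-unbounded. In particular, this holds for $\GG(4,3)$ and whenever $3\leq q\leq\Delta-\sqrt{2\Delta}$.
\end{theorem}

Theorems~\ref{thm:identical} and~\ref{thm:unbounded} together show that the threshold for being $\ivs$-bounded is also $\Delta-\Theta(\sqrt{\Delta})$.

\subparagraph*{The Price of Independence for the Chromatic Index}
Let~$G$ be a graph with at least one edge. A set of edges is \emph{mitigating} if its deletion lowers the chromatic index $\chi'(G)$. Let $\es(G)$ be the minimum size of a mitigating set, and let $\ies(G)$ be the minimum size of a mitigating set that is a matching. These are the values of $\vs$ and $\ivs$ on the line graph of~$G$.

Akbari, Beikmohammadi, Bre\v{s}ar, Dravec, Habibollahi and Movarraei~\cite[Conjecture~1]{ABBDHM} conjectured that $\ies(G)=\es(G)$ for every graph~$G$. They verified this for bipartite graphs, and for $n$-vertex graphs with $\es(G)\in\{1,2,\lfloor n/2\rfloor-1,\lfloor n/2\rfloor\}$. By a result of Mkrtchyan and Steffen~\cite{MS}, it also holds if the chromatic index exceeds the maximum degree. We refer to~\cite{AHJNN} for more on the structure of minimum mitigating sets. In Section~\ref{sec:edge} we show that the conjecture fails as soon as the maximum degree is at least~$3$.

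\begin{theorem}\label{thm:edge}
Let $\Delta\geq1$. Every graph~$G$ of maximum degree~$\Delta$ satisfies $\ies(G)=\es(G)$ if and only if $\Delta\leq2$.
\end{theorem}

\subparagraph*{Further Notation}
Graphs are finite and simple, unless we call them multigraphs, and all colourings are proper. For a vertex~$v$, we write $N[v]$ for the set consisting of~$v$ and its neighbours. For $S\subseteq V(G)$, we write $N(S)$ for the set of vertices outside~$S$ with a neighbour in~$S$, and $G[S]$ for the subgraph induced by~$S$. Two disjoint vertex sets are \emph{complete} to each other if all edges between them are present. A set of edges \emph{covers} the end-vertices of its members. In an edge colouring, a vertex \emph{misses} a colour if no edge at that vertex has this colour.

\section{Chromatic Number}\label{sec:vertex}

This section contains the proofs of Theorems~\ref{thm:identical} and~\ref{thm:unbounded}, which we combine in Theorem~\ref{thm:vertex} below. We begin with the lemmas needed for equality. In these, $c\geq2$ and $k\geq0$ are integers and $\Delta=c+k$.

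A graph is \emph{critical} if it is not $c$-colourable, but becomes $c$-colourable when any one vertex is deleted. A critical graph has chromatic number $c+1$ and minimum degree at least~$c$. A set is a $c$-transversal of~$G$ if and only if it meets every critical induced subgraph of~$G$.

Following~\cite{MR}, a \emph{$c$-reducer} in~$G$ is a pair $(C,T)$, where~$C$ is a clique of size $c-1$, the set $T=N(C)$ is independent, and~$T$ is complete to~$C$. In every $c$-colouring of $G[C\cup T]$, all vertices of~$T$ have the same colour. This gadget goes back to Emden-Weinert, Hougardy and Kreuter~\cite{EHK}. We call a $c$-reducer \emph{full} if $|N(C\cup T)|\geq c$. We need the following two known results.

\begin{lemma}[Molloy and Reed~\cite{MR}]\label{lem:MR}
There is a constant $\Delta_1$ with the following property. Let $\Delta\geq\Delta_1$ and $c\geq\Delta-k_\Delta$. If a graph~$G$ has maximum degree at most~$\Delta$, has chromatic number $c+1$ and has no $c$-reducer, then $\chi(G[N[v]])=c+1$ for some vertex~$v$.
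\end{lemma}

\begin{lemma}[Haxell~\cite{Haxell}]\label{lem:Haxell}
Let $d\geq1$. If the vertex set of a graph of maximum degree at most~$d$ is partitioned into sets of size at least~$2d$, then some independent set contains a vertex from each of these sets.
\end{lemma}

We first observe that, in the range that interests us, a full reducer uses up all the available degree.

\begin{lemma}\label{lem:full}
Let $c\geq(k+1)(k+2)$, and let $(C,T)$ be a full $c$-reducer in a graph of maximum degree at most~$\Delta$. Then $|N(C\cup T)|=c=(k+1)(k+2)$, every vertex of $C\cup T$ has degree~$\Delta$, and every vertex of $N(C\cup T)$ has exactly one neighbour in~$T$.
\end{lemma}

\begin{proof}
A vertex of~$C$ has degree $c-2+|T|$, so $|T|\leq k+2$. A vertex of~$T$ has $c-1$ neighbours in~$C$, so it has at most $k+1$ other neighbours. If~$m$ is the number of edges between~$T$ and $N(C\cup T)$, then
$$c\leq|N(C\cup T)|\leq m\leq(k+1)|T|\leq(k+1)(k+2)\leq c.$$
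Hence equality holds throughout, which gives all three statements.
\end{proof}

\begin{lemma}\label{lem:small}
Let $\Delta\geq\Delta_1$ and $c\geq(k+1)(k+2)$. If~$G$ has maximum degree at most~$\Delta$ and has no full $c$-reducer, then every critical induced subgraph of~$G$ has at most $\Delta+1$ vertices.
\end{lemma}

\begin{proof}
Let~$H$ be a critical induced subgraph of~$G$. Suppose, for contradiction, that~$H$ has a $c$-reducer $(C,T)$. As~$H$ is critical, $H-(C\cup T)$ has a $c$-colouring. If $(C,T)$ is not full in~$H$, then some colour does not appear on the neighbours of $C\cup T$ in~$H$. Giving this colour to~$T$ and the other $c-1$ colours to~$C$ yields a $c$-colouring of~$H$, which is impossible. So $(C,T)$ is full in~$H$. By Lemma~\ref{lem:full}, every vertex of $C\cup T$ has degree~$\Delta$ in~$H$, and so has no further neighbours in~$G$. Then $(C,T)$ is a full $c$-reducer in~$G$, a contradiction.

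Hence~$H$ has no $c$-reducer. Since $(k+1)(k+2)\leq c\leq\Delta$, we have $k\leq k_\Delta$, so Lemma~\ref{lem:MR} applies to~$H$. It gives a vertex whose closed neighbourhood in~$H$ is not $c$-colourable. As~$H$ is critical, this closed neighbourhood is all of $V(H)$.
\end{proof}

In the next lemma, a fixed colouring tells us which vertices may be used in a smallest transversal. The plan of the proof is that of Cambie, Haslegrave and Kang~\cite{CHK}. Their count is made for $k\leq k_\Delta-1$, so we give one that works under a weaker assumption.

\begin{lemma}\label{lem:exchange}
Let $c\geq5k+1$, and let~$G$ be a $(c+1)$-colourable graph of maximum degree at most~$\Delta$. If every critical induced subgraph of~$G$ has at most $\Delta+1$ vertices, then $\itr_c(G)=\tr_c(G)$.
\end{lemma}

\begin{proof}
We identify critical induced subgraphs with their vertex sets. Let $H_1,\ldots,H_r$ be a maximal family of pairwise disjoint critical induced subgraphs. Then $\tr_c(G)\geq r$, so it is enough to find an independent $c$-transversal of size~$r$. Let~$U_i$ be the union of all critical induced subgraphs that meet~$H_i$.

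We claim that $|U_i|\leq c+3k+1$. Let~$H$ be a critical induced subgraph that shares a vertex~$v$ with~$H_i$. The vertex~$v$ has at least~$c$ neighbours in each of~$H$ and~$H_i$, and at most $c+k$ neighbours in total. So $|H\cap H_i|\geq c-k+1$. As $|H|\leq c+k+1$, we find that $|H\setminus H_i|\leq2k$. Thus every vertex of $H\setminus H_i$, and hence every vertex of $U_i\setminus H_i$, has at least $c-2k$ neighbours in~$H_i$. On the other hand, every vertex of~$H_i$ has at most~$k$ neighbours outside~$H_i$. Therefore
$$|U_i\setminus H_i|\leq\frac{k(c+k+1)}{c-2k}\leq2k,$$
where the last step uses $c\geq5k+1$. Since $|H_i|\leq c+k+1$, the claim follows.

Fix a $(c+1)$-colouring of~$G$. All $c+1$ colours appear on every critical induced subgraph, and in particular on~$U_i$. By the claim, at most~$3k$ colours appear more than once on~$U_i$. Let~$Z_i$ be the set of vertices of~$U_i$ whose colour appears exactly once on~$U_i$. Then $|Z_i|\geq c+1-3k\geq2k+2$. Moreover, $Z_i$ is contained in every critical induced subgraph that meets~$H_i$, since such a subgraph lies in~$U_i$ and uses every colour.

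In particular $Z_i\subseteq H_i$. So the sets~$Z_i$ are pairwise disjoint, and every vertex of~$Z_i$ has at most~$k$ neighbours in the other sets. We apply Lemma~\ref{lem:Haxell}, with $d=k+1$, to the graph on $Z_1\cup\cdots\cup Z_r$ formed by the edges of~$G$ between different sets. This gives a set~$I$ that is independent in~$G$ and consists of one vertex from each~$Z_i$. By the maximality of our family, every critical induced subgraph meets some~$H_i$. It then contains~$Z_i$, so it meets~$I$. Hence~$I$ is an independent $c$-transversal of size~$r$.
\end{proof}

Full reducers do occur when $c=(k+1)(k+2)$. For example, we may attach one to a clique of size~$c$, and the resulting graph is not $c$-colourable even though all of its closed neighbourhoods are. We now show that a full reducer can be traded for a single vertex.

\begin{lemma}\label{lem:contract}
Let $c\geq(k+1)(k+2)$. Let~$G$ be a $(c+1)$-colourable graph of maximum degree at most~$\Delta$ with a full $c$-reducer $(C,T)$. Let~$G'$ be obtained from $G-C$ by identifying the vertices of~$T$ into one vertex~$t$. Then~$G'$ is $(c+1)$-colourable and has maximum degree at most~$\Delta$. Moreover, $\tr_c(G')\leq\tr_c(G)$ and $\itr_c(G)\leq\itr_c(G')$.
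\end{lemma}

\begin{proof}
Let $R=C\cup T$. By Lemma~\ref{lem:full}, the vertex~$t$ has degree exactly~$c$, and all other vertices of~$G'$ keep their degrees. As $G'-t=G-R$ is $(c+1)$-colourable and~$t$ has only~$c$ neighbours, $G'$ is $(c+1)$-colourable.

Let~$S$ be a $c$-transversal of~$G$. If~$S$ meets~$R$, then $(S\setminus R)\cup\{t\}$ is a $c$-transversal of~$G'$ of size at most~$|S|$. Otherwise~$T$ is monochromatic in every $c$-colouring of $G-S$, so~$S$ is itself a $c$-transversal of~$G'$. Hence $\tr_c(G')\leq\tr_c(G)$.

Now let~$I'$ be an independent $c$-transversal of~$G'$, and fix a $c$-colouring of $G'-I'$. First suppose that $t\notin I'$. We give the colour of~$t$ to all of~$T$, and the other $c-1$ colours to~$C$. This shows that~$I'$ is an independent $c$-transversal of~$G$.

Finally, suppose that $t\in I'$. Choose $z\in C$ and let $I=(I'\setminus\{t\})\cup\{z\}$. As~$z$ has no neighbour outside~$R$, the set~$I$ is independent, and $|I|=|I'|$. We extend our colouring to $R\setminus\{z\}$. There are~$c$ colours and $|N(R)|=c$, so some colour~$\alpha$ appears on at most one vertex of $N(R)$. By Lemma~\ref{lem:full}, at most one vertex of~$T$ has a neighbour coloured~$\alpha$. We give colour~$\alpha$ to all the other vertices of~$T$. The exceptional vertex, if it exists, has only $k+1<c$ neighbours in $N(R)$, so some colour is available for it. At most two colours now appear on~$T$, so we can colour the $c-2$ vertices of $C\setminus\{z\}$ with the remaining colours. Hence~$I$ is an independent $c$-transversal of~$G$, and $\itr_c(G)\leq\itr_c(G')$.
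\end{proof}

We turn to the constructions. The first is due to Cambie, Haslegrave and Kang~\cite{CHK}. We include its short proof, as we state it with different parameters.

\begin{lemma}[\cite{CHK}]\label{lem:CHK}
Let $k\geq2$ and $3\leq q\leq(k+1)(k+2)$. There is a graph~$G$ with maximum degree exactly $q-1+k$ and chromatic number~$q$ such that $\vs(G)<\ivs(G)$.
\end{lemma}

\begin{proof}
Split a clique~$K$ of size~$q$ as evenly as possible into sets $W_1,\ldots,W_{k+2}$. Each has size at most $k+1$, and we may assume that $W_1$ and $W_2$ are non-empty. Add two disjoint $(q-1)$-reducers $(C,T)$ and $(C',T')$ with $|T|=|T'|=k+2$. Make the $i$th vertex of~$T$ and the $i$th vertex of~$T'$ complete to~$W_i$, for every~$i$. The vertices of $C\cup C'$ have degree $q-1+k$, those of $T\cup T'$ have degree at most $q-1+k$, and those of~$K$ have degree $q+1\leq q-1+k$.

Colour~$K$ with~$q$ colours, using colour~$1$ in~$W_1$ and colour~$2$ in~$W_2$. Give colour~$2$ to the first vertices of~$T$ and~$T'$, colour~$1$ to the rest of $T\cup T'$, and colours $3,\ldots,q$ to each of~$C$ and~$C'$. This shows that $\chi(G)=q$. After deleting two vertices of~$K$, we can use one colour on $T\cup T'$ and $q-2$ further colours on the rest, so $\vs(G)\leq2$.

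An independent $(q-1)$-transversal~$I$ contains exactly one vertex of~$K$. In a $(q-1)$-colouring of $G-I$, every colour therefore appears on $K\setminus I$. If~$I$ avoided $C\cup T$, then~$T$ would be monochromatic. This is impossible, as every vertex of~$K$ has a neighbour in~$T$. So~$I$ meets $C\cup T$, and likewise it meets $C'\cup T'$. Hence $\ivs(G)\geq3$.
\end{proof}

Our second construction is modelled on the strips of~\cite{DJPPZ}. To keep the degree close to the number of colours, we pass on only two colours from one part of the strip to the next. These two colours are enough to force all the others to appear.

\begin{lemma}\label{lem:strip}
Let $q\geq3$, $t\geq1$ and $s\geq2$. There is a graph~$G$ with chromatic number~$q$ and maximum degree at most $q+\max\{2t-1,\lceil(q-2)/t\rceil\}$ such that $\vs(G)=2$ and $\ivs(G)\geq s$.
\end{lemma}

\begin{proof}
We build~$G$ in four steps (see also \figurename~\ref{fig:strip}).
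\begin{enumerate}
\item Take two adjacent vertices~$x$ and~$y$. Let $A_{-1}=A_0=\{x\}$ and $B_{-1}=B_0=\{y\}$.
\item For $i\in\{1,\ldots,s\}$, add a clique~$C_i$ of size $q-2$ with a distinguished vertex~$z_i$. Also add two sets~$A_i$ and~$B_i$ of~$t$ vertices each, and make them complete to~$C_i$.
\item Make~$x$ complete to~$B_1$ and~$y$ complete to~$A_1$. For $i\in\{2,\ldots,s\}$, add a perfect matching between~$A_i$ and~$B_{i-1}$, and one between~$B_i$ and~$A_{i-1}$.
\item For $i\in\{1,\ldots,s\}$, join each vertex of $C_i\setminus\{z_i\}$ to one vertex of~$A_{i-1}$ and one vertex of~$B_{i-1}$. Join~$z_i$ to one vertex of~$A_{i-2}$ and one vertex of~$B_{i-2}$.
\end{enumerate}
For $i\geq1$, each of the sets~$A_i$ and~$B_i$ receives at most $(q-3)+1=q-2$ edges in the last step. We spread these edges as evenly as possible over its~$t$ vertices.

\begin{figure}
\begin{center}
\begin{tikzpicture}[scale=0.75]
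\foreach \i in {0,...,5}{
\coordinate (a\i) at (2*\i,1.5);
\coordinate (b\i) at (2*\i,-1.5);
}
\foreach \i in {1,...,5}{
\coordinate (z\i) at (2*\i,0);
\draw (a\i) -- (z\i) -- (b\i);
}
\draw (a0) -- (b0);
\foreach \i/\j in {1/0,2/1,3/2,4/3,5/4}{\draw (a\i) -- (b\j) (b\i) -- (a\j);}
\foreach \i/\j in {1/0,2/0,3/1,4/2,5/3}{\draw (a\j) -- (z\i) -- (b\j);}
\foreach \i in {0,...,5}{
\draw[fill=black] (a\i) circle [radius=3pt];
\draw[fill=white] (b\i) circle [radius=3pt];
}
\foreach \i in {1,...,5}{
\draw[fill=gray!60] (z\i) circle [radius=3pt];
\node[above=2pt] at (a\i) {$A_{\i}$};
\node[below=2pt] at (b\i) {$B_{\i}$};
\node[right=1pt] at (z\i) {$z_{\i}$};
}
\node[above=2pt] at (a0) {$x$};
\node[below=2pt] at (b0) {$y$};
\end{tikzpicture}
\end{center}
\caption{The graph of Lemma~\ref{lem:strip} for $q=3$, $t=1$ and $s=5$, with its only $3$-colouring.}
\label{fig:strip}
\end{figure}

For $i\geq1$, a vertex of~$C_i$ has degree $(q-3)+2t+2=q+2t-1$, and a vertex of $A_i\cup B_i$ has degree at most $(q-2)+2+\lceil(q-2)/t\rceil$. The neighbourhood of~$x$ is $\{y,z_2\}\cup C_1\cup B_1$, so~$x$ has degree $q+t\leq q+2t-1$. The same holds for~$y$. This gives the bound on the maximum degree.

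We obtain a $q$-colouring by using colour~$1$ on every~$A_i$, colour~$2$ on every~$B_i$, and colours $3,\ldots,q$ on every~$C_i$. As $C_1\cup\{x,y\}$ is a clique, $\chi(G)=q$.

Now consider any $q$-colouring of~$G$. We may assume that~$x$ has colour~$1$ and~$y$ has colour~$2$. We show by induction on~$i$ that all of~$A_i$ has colour~$1$ and all of~$B_i$ has colour~$2$. This holds for $i\leq0$. Let $i\geq1$. By the induction hypothesis, every vertex of~$C_i$ has a neighbour of colour~$1$ and a neighbour of colour~$2$. So~$C_i$ uses each of the colours $3,\ldots,q$, and only colours~$1$ and~$2$ can appear on $A_i\cup B_i$. Every vertex of~$A_i$ has a neighbour in~$B_{i-1}$, so it has colour~$1$. In the same way, every vertex of~$B_i$ has colour~$2$. This completes the induction. It follows that every colour appears on each of the~$s$ disjoint sets $A_i\cup B_i\cup C_i$. Hence $\ivs(G)\geq s$.

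It remains to colour $G-\{x,y\}$ with $q-1$ colours. If~$i$ is odd, give colour~$1$ to $A_i\cup B_i$ and colour~$2$ to~$z_i$. If~$i$ is even, give colour~$2$ to $A_i\cup B_i$ and colour~$1$ to~$z_i$. Use colours $3,\ldots,q-1$ on each $C_i\setminus\{z_i\}$. The matchings of the third step join sets whose indices have different parities. The neighbours of~$z_i$ outside~$C_i$ lie in sets~$A_h$ and~$B_h$ with $h\in\{i-2,i\}$. So this is a colouring, and $\vs(G)\leq2$. Finally, $\vs(G)\neq1$, because a single vertex is an independent set and $\ivs(G)\geq2$.
\end{proof}

We can now put these lemmas together.

\begin{theorem}\label{thm:vertex}
Let $2\leq q\leq\Delta+1$ and let $k=\Delta+1-q$.
\begin{enumerate}[(i)]
\item If $\Delta\geq\max\{\Delta_1,7\}$, then $\GG(\Delta,q)$ is $\ivs$-identical if and only if $q>(k+1)(k+2)$.
\item If $k\geq2$ and $3\leq q\leq(k-1)\lfloor k/2\rfloor+2$, then $\GG(\Delta,q)$ contains graphs~$G$ with $\vs(G)=2$ and $\ivs(G)$ arbitrarily large.
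\end{enumerate}
\end{theorem}

\begin{proof}
Let $c=q-1$, so that $\Delta=c+k$.

\subparagraph*{(i): ``$\Leftarrow$''.}
Suppose that $c\geq(k+1)(k+2)$. Then $c\geq5k+1$, since $(k+1)(k+2)-(5k+1)=(k-1)^2$. We prove, by induction on the number of vertices, that $\itr_c(G)=\tr_c(G)$ for every $(c+1)$-colourable graph~$G$ of maximum degree at most~$\Delta$.

If~$G$ has no full $c$-reducer, then this follows from Lemmas~\ref{lem:small} and~\ref{lem:exchange}. Otherwise, let~$G'$ be the smaller graph given by Lemma~\ref{lem:contract}. That lemma and the induction hypothesis yield
$$\itr_c(G)\leq\itr_c(G')=\tr_c(G')\leq\tr_c(G)\leq\itr_c(G).$$

\subparagraph*{(i): ``$\Rightarrow$''.}
Suppose that $q\leq(k+1)(k+2)$. Then $k\geq2$, as otherwise $7\leq\Delta\leq q\leq6$. If $q\geq3$, we apply Lemma~\ref{lem:CHK}. If $q=2$, we use the tree formed by two adjacent vertices with two leaves each, as in~\cite{DJPPZ}. It has $\vs(G)=2$ and $\ivs(G)=3$.

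\subparagraph*{(ii).}
Let $t=\lfloor k/2\rfloor$. Then $t\geq1$, $2t-1\leq k-1$ and $\lceil(q-2)/t\rceil\leq k-1$. So the graphs of Lemma~\ref{lem:strip} have maximum degree at most $q+k-1=\Delta$.
\end{proof}

To deduce Theorem~\ref{thm:identical}, note that
$$q>(k+1)(k+2)\iff(k+2)^2\leq\Delta+2\iff q\geq\Delta+3-\lfloor\sqrt{\Delta+2}\rfloor.$$
The value of $f(\Delta)$ follows because the graph of Lemma~\ref{lem:CHK} has maximum degree exactly~$\Delta$. Theorem~\ref{thm:unbounded} is statement~(ii) with $j=k-1$. For its last sentence, $j\geq\sqrt{2\Delta}$ implies that $j\lceil j/2\rceil\geq\Delta>q$.

\section{Chromatic Index}\label{sec:edge}

In this section we prove Theorem~\ref{thm:edge}. Again, the aim is to force every optimal colouring to be wasteful in a way that a general mitigating set can avoid. We start from a multigraph of Meredith~\cite{Meredith} and use his way of expanding vertices into complete bipartite graphs. The new step is to remove one edge first, so that two of the expanded vertices have a spare colour. We will see that every optimal colouring has to use all of its colours at both of them.

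Fix $\Delta\geq3$. Let~$P$ be the multigraph with vertices $u_0,\ldots,u_4,v_0,\ldots,v_4$ and the following edges, with indices taken modulo~$5$. It has the ten \emph{rim edges} $u_iu_{i+1}$ and $v_iv_{i+2}$, and it has $\Delta-2$ parallel copies of each \emph{spoke} $u_iv_i$. So~$P$ is $\Delta$-regular, and it is the Petersen graph if $\Delta=3$. The following lemma is well known.

\begin{lemma}\label{lem:petersen}
The multigraph~$P$ has no $\Delta$-edge-colouring.
\end{lemma}

\begin{proof}
Every colour class of such a colouring would be a perfect matching. A perfect matching of~$P$ contains an odd number of spokes. It cannot contain exactly three, because if~$u_i$ and~$u_j$ are adjacent, then~$v_i$ and~$v_j$ are not. So it contains either no rim edge or exactly four. This is a contradiction, as there are ten rim edges.
\end{proof}

Let~$P'$ be obtained from~$P$ by deleting one copy of $u_0v_0$. We define a graph~$G_\Delta$ as follows. Replace each vertex~$w$ of~$P'$, say of degree~$d$, by a complete bipartite graph~$X_w$ with~$d$ \emph{outer} vertices on one side and $d-1$ \emph{inner} vertices on the other. Attach each of the~$d$ edges of~$P'$ at~$w$ to its own outer vertex of~$X_w$. We call the graphs~$X_w$ \emph{blocks}, the edges inside them \emph{internal}, and the edges inherited from~$P'$ \emph{links}. The graph~$G_\Delta$ is simple.

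The blocks~$X_{u_0}$ and~$X_{v_0}$ are \emph{small}, and their vertices have degree $\Delta-1$. The other eight blocks are \emph{large}, and their vertices have degree~$\Delta$. Let~$W$ be the set of vertices in large blocks, so $|W|=8(2\Delta-1)$.

\begin{lemma}\label{lem:block}
Let~$X$ be a block with~$d$ outer vertices, and let~$\Gamma$ be a set of~$d$ colours. In every colouring of the internal edges of~$X$ from~$\Gamma$, each colour has $d-1$ edges, each outer vertex misses exactly one colour of~$\Gamma$, and different outer vertices miss different colours. Every bijection from the outer vertices to~$\Gamma$ arises in this way.
\end{lemma}

\begin{proof}
Every colour appears at each of the $d-1$ inner vertices, so it is missed by exactly one outer vertex. Every outer vertex has $d-1$ internal edges, so it misses exactly one colour. For the last statement, take a $d$-edge-colouring of $K_{d,d}$, delete one vertex and rename the colours.
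\end{proof}

\begin{lemma}\label{lem:lower}
In every $\Delta$-edge-colouring of~$G_\Delta$, every colour class has at least $8\Delta-2$ edges.
\end{lemma}

\begin{proof}
Fix a $\Delta$-edge-colouring. By Lemma~\ref{lem:block}, every colour appears on exactly one link at each large block. So the links of any one colour have exactly eight ends in large blocks, and hence an even number of ends in small blocks.

We claim that each small block has two links of the same colour. Suppose, for contradiction, that the $\Delta-1$ links at one small block have different colours. By the parity observation above, each of these colours also appears on a link at the other small block. That block has only $\Delta-1$ links, so they have the same $\Delta-1$ colours, once each. The links therefore give a $\Delta$-edge-colouring of~$P'$ in which~$u_0$ and~$v_0$ miss the same colour. Using this colour on the deleted spoke contradicts Lemma~\ref{lem:petersen}. This proves the claim.

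Now let~$M$ be a colour class. Suppose that~$M$ covers at most one vertex of a small block~$X$. Then~$M$ contains no internal edge of~$X$ and at most one link at~$X$. We apply Lemma~\ref{lem:block} to~$X$ and the $\Delta-1$ other colours. Every link at~$X$ that is not in~$M$ must have the colour that its outer vertex misses on the internal edges. So the links at~$X$ have different colours, which contradicts the claim.

Hence~$M$ covers at least two vertices of each small block. It also covers~$W$, as the vertices of~$W$ have degree~$\Delta$. Therefore $|M|\geq(|W|+4)/2=8\Delta-2$.
\end{proof}

\begin{lemma}\label{lem:class1}
The graph~$G_\Delta$ has a $\Delta$-edge-colouring in which some colour class has exactly $8\Delta-2$ edges.
\end{lemma}

\begin{proof}
We first colour the links. For each spoke, give colours $4,\ldots,\Delta$ to $\Delta-3$ of its copies. The remaining links form the Petersen graph minus the edge $u_0v_0$. Colour the cycle
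$$u_1\,u_2\,v_2\,v_4\,u_4\,u_3\,v_3\,v_1\,u_1$$
alternately with colours~$1$ and~$2$. Give colour~$3$ to the six links that are left, which are $u_2u_3$, $v_1v_4$, $u_0u_1$, $u_0u_4$, $v_0v_2$ and $v_0v_3$.

The links at each large block have different colours, so the colouring extends to these blocks by Lemma~\ref{lem:block}. The links at a small block have colours $3,3,4,\ldots,\Delta$. Let~$o$ be one of its two outer vertices whose link has colour~$3$. By Lemma~\ref{lem:block}, we can colour the internal edges with $2,\ldots,\Delta$ so that, on these edges, $o$ misses colour~$2$ and every other outer vertex misses the colour of its link. We then recolour the internal edge of colour~$3$ at~$o$ with colour~$1$.

The result is a $\Delta$-edge-colouring of~$G_\Delta$. Colour~$1$ covers~$W$ and exactly two vertices of each small block, so it has $8\Delta-2$ edges.
\end{proof}

\begin{lemma}\label{lem:cheap}
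One can delete $8\Delta-3$ edges from~$G_\Delta$ to obtain a $(\Delta-1)$-edge-colourable graph.
\end{lemma}

\begin{proof}
For each spoke, give colours $3,\ldots,\Delta-1$ to $\Delta-3$ of its copies. Among the remaining links, colour the path
$$u_2\,u_3\,u_4\,u_0\,u_1\,v_1\,v_4\,v_2\,v_0\,v_3$$
alternately with colours~$1$ and~$2$. Delete the five links that are left. These are $u_1u_2$, $v_1v_3$ and one copy of each of $u_2v_2$, $u_3v_3$ and $u_4v_4$.

At every block, the surviving links have different colours from $\{1,\ldots,\Delta-1\}$. By Lemma~\ref{lem:block}, the colouring extends to the small blocks without any further colour. For a large block, choose a bijection from its outer vertices to $\{1,\ldots,\Delta\}$ that agrees with the colours of the surviving links. Colour the internal edges as in Lemma~\ref{lem:block}, and delete the $\Delta-1$ internal edges of colour~$\Delta$. In total, we have deleted $5+8(\Delta-1)=8\Delta-3$ edges.
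\end{proof}

The main result of this section now follows. It contains Theorem~\ref{thm:edge}.

\begin{theorem}\label{thm:edgemain}
The following statements hold.
\begin{enumerate}[(i)]
\item If~$G$ has maximum degree~$1$ or~$2$, then $\ies(G)=\es(G)$.
\item For all $\Delta\geq3$ and $r\geq1$, there is a graph~$G$ of maximum degree~$\Delta$ with $\es(G)=r(8\Delta-3)$ and $\ies(G)=r(8\Delta-2)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We treat the two statements in turn.

\subparagraph*{(i).}
If $\chi'(G)=1$, then the only mitigating set is the matching $E(G)$. If $\chi'(G)=3$, then a minimum mitigating set consists of one edge from each odd cycle, so it is a matching. If $\chi'(G)=2$, then the minimum mitigating sets are the complements of the maximum matchings. Every path and every even cycle has a maximum matching whose complement is also a matching.

\subparagraph*{(ii).}
By Lemma~\ref{lem:class1}, we have $\chi'(G_\Delta)=\Delta$. So a matching is mitigating if and only if it is a colour class of a $\Delta$-edge-colouring. Lemmas~\ref{lem:lower} and~\ref{lem:class1} then give $\ies(G_\Delta)=8\Delta-2$.

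By Lemma~\ref{lem:cheap}, we have $\es(G_\Delta)\leq8\Delta-3$. Every mitigating set covers~$W$, so it has at least $|W|/2=8\Delta-4$ edges. If it had exactly this many, then it would be a matching, contradicting the value of $\ies(G_\Delta)$. Hence $\es(G_\Delta)=8\Delta-3$. The disjoint union of~$r$ copies of~$G_\Delta$ is the required graph.
\end{proof}

For $\Delta=3$ the large blocks are not needed to make the graph simple. If we expand only~$u_0$ and~$v_0$, then $|W|=8$, and the same proof gives a graph~$G$ on $14$ vertices with $\es(G)=5$ and $\ies(G)=6$.

\section{Conclusions}\label{sec:con}

We determined, for all large~$\Delta$, the chromatic numbers for which deleting a colour class is always a cheapest way to save a colour. We also showed that, for edge colourings, this can fail for every maximum degree $\Delta\geq3$. Three questions remain.

Theorem~\ref{thm:identical} only applies to large~$\Delta$, because it depends on Lemma~\ref{lem:MR}. However, Lemma~\ref{lem:CHK} shows that $f(\Delta)\geq\Delta+3-\lfloor\sqrt{\Delta+2}\rfloor$ for every $\Delta\geq7$. Together with the bound $f(\Delta)\leq\Delta$ of~\cite{ABKM}, this confirms the formula for $7\leq\Delta\leq13$.

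\begin{openproblem}
Does $f(\Delta)=\Delta+3-\lfloor\sqrt{\Delta+2}\rfloor$ hold for every $\Delta\geq14$?
\end{openproblem}

\noindent
Let $g(\Delta)$ be the least integer such that $\GG(\Delta,q)$ is $\ivs$-bounded for all $q\geq g(\Delta)$. By Theorems~\ref{thm:identical} and~\ref{thm:unbounded}, for large~$\Delta$ we have
$$\Delta-\sqrt{2\Delta}\;<\;g(\Delta)\;\leq\;\Delta+3-\lfloor\sqrt{\Delta+2}\rfloor.$$
This determines $\Delta-g(\Delta)$ only up to a factor of about~$\sqrt2$.

\begin{openproblem}
Is $\Delta-g(\Delta)=(1+o(1))\sqrt{2\Delta}$?
\end{openproblem}

\noindent
Finally, Theorem~\ref{thm:edgemain} makes the difference $\ies(G)-\es(G)$ arbitrarily large, but the largest ratio $\ies(G)/\es(G)$ among our examples is~$6/5$. We do not know if strips like those of Lemma~\ref{lem:strip} exist among line graphs.

\begin{openproblem}
Is $\ies(G)$ bounded by a function of $\es(G)$ over all graphs~$G$?
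\end{openproblem}

\end{document}
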